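\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\eps{\varepsilon}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cY{\mathcal{Y}}
\def\dv{\operatorname{div}}

\title{Sign-changing entire solutions to critical quasilinear equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the critical anisotropic $p$-Laplace equation \eqref{eq:problem} has a sign-changing solution of finite energy whenever $N\geq 3$ and $1<p\leq N-1$. No symmetry is required of the norm that defines the operator. The result appears to be new also for the usual $p$-Laplacian in $\r^3$. We treat a single function as a system with $k+1$ components, constrain each component separately, and produce a Palais-Smale sequence by a parity argument on a product of spheres.
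\end{abstract}

\section{Introduction}

We consider the purely critical quasilinear problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\dv\big(H(\nabla u)^{p-1}\nabla H(\nabla u)\big)=|u|^{q-2}u,\\
u\in D^{1,p}(\r^N),
\end{cases}
\end{equation}
where $1<p<N$ and $q:=\frac{Np}{N-p}$. Here $H$ is a norm on $\r^N$, of class $\mathcal{C}^2$ outside the origin, and the Hessian of $H^2$ is positive definite there. For the Euclidean norm the problem reads
\begin{equation}\label{eq:plap}
-\Delta_pu=|u|^{q-2}u,\qquad u\in D^{1,p}(\r^N).
\end{equation}

These are the Euler-Lagrange equations of the Sobolev inequality, and their solutions account for the loss of compactness in critical problems; see, e.g., \cite{mw}. The positive solutions are completely known. They were classified in \cite{cgs,sc,v} for \eqref{eq:plap}, and by Ciraolo, Figalli and Roncoroni \cite{cfr} for \eqref{eq:problem}. They are the translations and dilations of one explicit function, and are called \emph{bubbles}. All bubbles have the same energy
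$$\cJ(u):=\frac1p\int_{\r^N}H(\nabla u)^p-\frac1q\int_{\r^N}|u|^q,$$
which we denote by $c$. The question we address is whether there are nontrivial solutions other than the bubbles and their negatives.

\begin{theorem}\label{thm:main}
Let $N\geq3$ and $1<p\leq N-1$. Then, for every norm $H$ as above, the problem \eqref{eq:problem} has a sign-changing solution.
\end{theorem}

For the Laplacian, Ding \cite{d} obtained infinitely many sign-changing solutions from the conformal invariance of the equation. Solutions of a different kind were constructed by del Pino, Musso, Pacard and Pistoia \cite{dmpp}; see \cite{ls,np} for recent developments. Conformal invariance is lost if $p\neq2$. Clapp and L\'opez R\'ios \cite{cl} overcame this when $N\geq4$, by minimizing among functions that are equivariant under a suitable group of linear isometries; see also \cite{cv}. Their construction needs four dimensions. It also needs a large group of symmetries, whereas a generic norm has no linear isometries except $\pm\mathrm{id}$. To our knowledge, the existence of a sign-changing solution for a general norm was open in every dimension, even for $p=2$. So was the following Euclidean case of Theorem \ref{thm:main}.

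\begin{corollary}
If $N=3$ and $1<p<2$, then \eqref{eq:plap} has a sign-changing solution.
\end{corollary}

The proof also shows that the energy of the solutions is not quantized.

\begin{theorem}\label{thm:dense}
Under the assumptions of Theorem \ref{thm:main}, the energies of the solutions to \eqref{eq:problem} generate a dense subgroup of $\r$. Thus, either they take infinitely many values, or one of them is an irrational multiple of $c$.
\end{theorem}

We do not prove that the first alternative holds, and we do not describe the shape of the solutions. The plane, and most of the range $N-1<p<N$, are not covered; see Remark \ref{rem}.

Our use of one constraint per component draws on an idea of Clapp and Szulkin \cite{cs}, which builds on \cite{sw}. For a competitive system with $M$ components they let the $M$ amplitudes vary independently. As a function of the amplitudes, the energy has at most one critical point, which is a maximum, and this reduces the problem to one on a product of $M$ spheres. We work with a single function, whose components are its positive part and $k$ pieces of its negative part. Our test functions have $k+1$ independent amplitudes, and our constraint places each component on its own sphere in $L^q$.

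Several other known ideas are involved. A positive bubble surrounded by a ring of negative ones is the configuration of \cite{dmpp}. That many bubbles of equal sign lower the energy is the principle behind the theorem of Bahri and Coron \cite{bc}. Constraints on individual bumps and on their barycenters were used by Cerami, Passaseo and Solimini \cite{cps}. The family of configurations in Lemma \ref{lem:tree}, and the counting modulo $2$, come from Gromov's proof of the waist inequality \cite{g,me}.

Section \ref{sec:function} contains upper bounds for the energy as a function of the amplitudes. In Section \ref{sec:setting} we define the constraint and bound the energy on it from below. The two estimates are combined in Section \ref{sec:existence}, where Theorems \ref{thm:main} and \ref{thm:dense} are proved.

\section{On a function in $k+1$ variables}\label{sec:function}

From now on $N\geq 3$ and $1<p\leq N-1$. Let $X:=D^{1,p}(\r^N)$ be the space of functions in $L^q(\r^N)$ with gradient in $L^p$, normed by $\|u\|:=(\int H(\nabla u)^p)^{1/p}$. We write $|\cdot|_r$ for the $L^r$-norm, $u^\pm:=\max\{\pm u,0\}$ and $a:=\nabla(H^p/p)$. The map $a$ is continuous, odd, strictly monotone and homogeneous of degree $p-1$. The \emph{rescalings}
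$$u_{\mu,y}(x):=\mu^{-\frac{N-p}{p}}u\Big(\frac{x-y}{\mu}\Big),\qquad \mu>0,\ y\in\r^N,$$
preserve $\|\cdot\|$ and $|\cdot|_q$. We rely on two known facts.
\begin{itemize}
\item[(A)] \cite{aftl,cnv} Let $H_0$ be the dual norm of $H$. For a suitable $A>0$ the function $U(x):=A\big(1+H_0(x)^{p/(p-1)}\big)^{-(N-p)/p}$ solves \eqref{eq:problem}. With $\Sigma:=\|U\|^p=|U|_q^q$, one has
\begin{equation}\label{eq:sobolev}
\Sigma^{p/N}|u|_q^p\leq\|u\|^p\qquad\text{for all }u\in X.
\end{equation}
\item[(B)] \cite[Theorem 1.1]{cfr} Every positive solution to \eqref{eq:problem} is of the form $U_{\mu,y}$.
\end{itemize}
By Harnack's inequality, (B) covers all nontrivial nonnegative solutions. Note that $c=\Sigma/N$ and that, with $b:=\frac{N-p}{p-1}$,
\begin{equation}\label{eq:decay}
U(x)\leq C(1+|x|)^{-b},\qquad|\nabla U(x)|\leq C(1+|x|)^{-b-1}.
\end{equation}

Set
$$\phi(s):=\frac{s^p}{p}-\frac{s^q}{q},\qquad \bar s:=\Big(\frac qp\Big)^{\frac1{q-p}}.$$
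Then $\cJ(sU)=\Sigma\phi(s)$. For $k+1$ bubbles that do not interact, the energy as a function of the amplitudes would be $\Sigma\sum_{i=0}^k\phi(s_i)$. On $[0,\bar s]^{k+1}$ this function attains its maximum $(k+1)c$ only at $(1,\ldots,1)$, and it is at most $kc$ on the boundary. We shall construct test functions that obey nearly the same bounds.

The negative components will sit on closed curves. For $x=(x_1,x_2,x')\in\r^N$ let
$$\pi(x):=\big(\max\{|x_1|,|x_2|\},\,x'\big)\in\r^{N-1},\qquad L:=\pi^{-1}(1,0).$$
The map $\pi$ is $1$-Lipschitz and $L$ is the boundary of a square. If $\gamma=(r,z)\in(0,\infty)\times\r^{N-2}$, then $\pi^{-1}(\gamma)=(0,0,z)+rL$. We set
$$T_\gamma:=\{x:|\pi(x)-\gamma|\leq r/2\},\qquad\kappa(\gamma):=r^{\frac{N-p}p}(1+|\gamma|)^{-b}\leq1.$$
For a function $\zeta$ on $\r^N$ we write $\zeta^\gamma(x):=\zeta\big((x-(0,0,z))/r\big)$ and $\zeta_\gamma:=r^{-(N-p)/p}\zeta^\gamma$.

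First we make room for these curves in the positive component.

\begin{lemma}\label{lem:hole}
For each $\eps>0$ there is a Lipschitz function $\zeta:\r^N\to[0,1]$, supported in $T_{(1,0)}$ and equal to $1$ near $L$, such that
$$\cJ\big(sU(1-\alpha\zeta^\gamma)\big)\leq\Sigma\phi(s)+\frac\eps4\,\alpha\,\kappa(\gamma)$$
for all $s\in[0,\bar s]$, $\alpha\in[0,1]$ and $\gamma\in(0,\infty)\times\r^{N-2}$.
\end{lemma}

\begin{proof}
Since $p\leq N-1$, a point has zero $p$-capacity in $\r^{N-1}$. Hence there are smooth functions $\zeta_0:\r^{N-1}\to[0,1]$, supported in $B_{1/2}(1,0)$ and equal to $1$ near $(1,0)$, with $|\nabla\zeta_0|_p$ arbitrarily small. Then $\zeta:=\zeta_0\circ\pi$ has arbitrarily small norm.

On $T_\gamma$ we have $|x|\geq|\pi(x)|\geq|\gamma|/2$. By \eqref{eq:decay} and Poincar\'e's inequality,
$$\|U\zeta^\gamma\|\leq C(1+|\gamma|)^{-b}r^{\frac{N-p}{p}}\|\zeta\|+C(1+|\gamma|)^{-b-1}r^{\frac Np}|\zeta|_p\leq C\kappa(\gamma)\|\zeta\|.$$
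The claim follows because $\cJ$ is Lipschitz on bounded sets.
\end{proof}

Let $\zeta$ be as in Lemma \ref{lem:hole}, and choose $\rho>0$ such that $\zeta=1$ within distance $2\rho$ of $L$. Let $\psi:\r^N\to[0,1]$ be a Lipschitz function that equals $1$ within distance $\rho$ of $L$ and vanishes at distance $\geq2\rho$. By \eqref{eq:decay} there is $K>0$ such that
$$\bar s\,U_{\mu,0}(x)\leq t:=K\mu^{b/p}\qquad\text{for all }\mu>0\text{ and }|x|\geq\rho.$$
For $\mu>0$, $s_1,\ldots,s_k\in[0,\bar s]$ and $\xi_1,\ldots,\xi_k\in L$ we define
\begin{equation}\label{eq:w}
v:=\max_{1\leq i\leq k}s_iU_{\mu,\xi_i},\qquad w:=t\psi+(v-t)^+.
\end{equation}
Thus $w$ consists of $k$ bubbles standing on a common plateau of height $t$. It is supported in $\{\zeta=1\}$, it depends continuously in $X$ on the parameters, and it does not change if the pairs $(s_i,\xi_i)$ are permuted.

\begin{lemma}\label{lem:ring}
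There are $\mu_1>0$ and $k_0\in\mathbb{N}$ such that, if $k\geq k_0$ and $\mu\in(0,\mu_1]$, then $\cJ(w)\leq kc$. Moreover, $\cJ(w)\leq(k-1)c$ in each of the following cases: $\mu=\mu_1$; $s_i\in\{0,\bar s\}$ for some $i$; $\xi_i=\xi_j$ for some $i\neq j$.
\end{lemma}

\begin{proof}
If $v_1,v_2$ are locally Lipschitz and $-\dv a(\nabla v_j)\leq g_j\in L^\infty_{loc}$, then
\begin{equation}\label{eq:kato}
-\dv a(\nabla\max\{v_1,v_2\})\leq g_1\mathbf{1}_{\{v_1>v_2\}}+g_2\mathbf{1}_{\{v_1\leq v_2\}}.
\end{equation}
To see this, let $\varphi\geq0$ be a test function and $\chi_n:=\min\{1,n(v_1-v_2)^+\}$. Test the two inequalities with $\varphi\chi_n$ and $\varphi(1-\chi_n)$ and add them. Then drop the nonnegative term $\int\varphi\,(a(\nabla v_1)-a(\nabla v_2))\cdot\nabla\chi_n$ and let $n\to\infty$.

Write $U_i:=U_{\mu,\xi_i}$, so that $-\dv a(\nabla(s_iU_i))=s_i^{p-1}U_i^{q-1}$. Let $\Omega_i$ be the set of points at which $v>t$ and $i$ is the smallest index with $v=s_iU_i$. Applying \eqref{eq:kato} repeatedly and testing with $(v-t)^+$, we get
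$$\|(v-t)^+\|^p\leq\sum_{i=1}^k\int_{\Omega_i}s_i^{p-1}U_i^{q-1}(s_iU_i-t).$$
On $\{v>t\}$ we have $\psi=1$ and $w=v$. Therefore
$$\cJ(w)\leq\frac{t^p}{p}\|\psi\|^p+\sum_{i=1}^k\Big(\phi(s_i)\int_{\Omega_i}U_i^q-\frac tp\,s_i^{p-1}\int_{\Omega_i}U_i^{q-1}\Big).$$
Set $\vartheta:=t/\max U_i=K\mu^b/U(0)$, and let $\mu_1$ be the value of $\mu$ for which $\vartheta=1$. Then $t\geq\vartheta U_i$, and $\frac{t^p}{p}\|\psi\|^p=C_1\vartheta$ with $C_1$ independent of $k$ and $\mu$. Hence
$$\cJ(w)\leq C_1\vartheta+\sum_{i=1}^k\Big(\phi(s_i)-\frac\vartheta p\,s_i^{p-1}\Big)\int_{\Omega_i}U_i^q.$$

Let $c_1:=\Sigma\min\{2^{1-p}/p,\ \phi(1)-\phi(\frac12)\}\in(0,c]$ and $\vartheta\leq1$. Distinguishing between $s_i\geq\frac12$ and $s_i\leq\frac12$, we see that each term of the sum is at most $c-c_1\vartheta$, a nonnegative number. The $i$-th term is nonpositive if $s_i\in\{0,\bar s\}$. If $\xi_i=\xi_j$, then one of the sets $\Omega_i,\Omega_j$ is empty. All assertions now follow if $(k_0-1)c_1\geq C_1+c$.
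\end{proof}

We record some direct consequences of \eqref{eq:w}. Suppose that $k$ is fixed, that $\mu\to0$ along a sequence, and that the $s_i$ and $\xi_i$ converge. Then
\begin{itemize}
\item[$(w_1)$] $w$ stays bounded in $X$, and $w\to0$, $\nabla w\to0$ a.e.;
\item[$(w_2)$] $w\to0$ in $L^q$ outside every neighborhood of the limit points $\xi_1,\ldots,\xi_k$;
\item[$(w_3)$] if these points are distinct, then $w^q\,dx\rightharpoonup\Sigma\sum_is_i^q\delta_{\xi_i}$ as measures.
\end{itemize}

\section{The variational setting}\label{sec:setting}

The solutions to \eqref{eq:problem} are the critical points of $\cJ\in\mathcal{C}^1(X,\r)$. By \eqref{eq:sobolev}, the nontrivial ones have energy at least $c$. We call $(u_n)$ a \emph{$(PS)_d$-sequence} if $\cJ(u_n)\to d$ and $\cJ'(u_n)\to0$. The next lemma is well known for the Euclidean norm; cf.\ \cite{mw}.

\begin{lemma}\label{lem:ps}
\begin{itemize}
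\item[$(a)$] If $\cJ$ has a $(PS)_d$-sequence, then $d$ is a finite sum of energies of solutions to \eqref{eq:problem}.
\item[$(b)$] If $f_n\geq0$, $\|f_n\|^p\to\Sigma$ and $|f_n|_q^q\to\Sigma$, then, along a subsequence, $\|f_n-U_{\mu_n,y_n}\|\to0$ for some $\mu_n>0$ and $y_n\in\r^N$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ A $(PS)_d$-sequence $(u_n)$ is bounded, and both $\|u_n\|^p$ and $|u_n|_q^q$ tend to $Nd$. So $d\geq0$, and $u_n\to0$ if $d=0$. Let $d>0$. A bounded sequence in $X$ all of whose rescalings converge weakly to $0$ tends to $0$ in $L^q$ \cite{so}. Hence, after rescaling and passing to a subsequence, $u_n\to u\neq0$ weakly in $X$ and a.e.

Following \cite{bm}, we test $\cJ'(u_n)$ with $\varphi\,\Theta(u_n-u)$, where $0\leq\varphi\in\mathcal{C}^\infty_c(\r^N)$ and $\Theta$ is the truncation at $\pm1$. This gives
$$\int_{\{|u_n-u|<1\}}\varphi\,\big(a(\nabla u_n)-a(\nabla u)\big)\cdot\nabla(u_n-u)\to0.$$
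By strict monotonicity, $\nabla u_n\to\nabla u$ a.e.\ along a subsequence. Hence $u$ solves \eqref{eq:problem}.

A continuous map $f$ that is positively homogeneous of degree $m>0$ satisfies $|f(\xi+\eta)-f(\xi)|\leq\eps|\xi|^m+C_\eps|\eta|^m$ for every $\eps>0$. So the Brezis-Lieb argument \cite{bl} applies to $H^p$, $a$, $|\tau|^q$ and $|\tau|^{q-2}\tau$. It shows that $(u_n-u)$ is a $(PS)_{d-\cJ(u)}$-sequence. Since $\cJ(u)\geq c$, the level $0$ is reached after finitely many repetitions.

$(b):$ Apply Ekeland's principle \cite[Theorem 8.5]{w} to $\|u\|^p$ on the manifold $\{|u|_q^q=\Sigma\}$. It yields a $(PS)_c$-sequence $(u_n)$ with $\|u_n-f_n\|\to0$. The procedure above then ends after one step. So a rescaled subsequence of $(f_n)$ converges in $X$ to a nontrivial nonnegative solution, which is a bubble by (B).
\end{proof}

To remove the invariance under rescalings we normalize the positive component. For $0\leq f\in L^q(\r^N)$, $f\neq0$, let $\nu_f:=|f|_q^{-q}f^q\,dx$. Define $\lambda=\lambda(f)>0$ and $\beta=\beta(f)\in\r^N$ by
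$$\iint e^{-|x-y|/\lambda}\,d\nu_f(x)\,d\nu_f(y)=\iint e^{-|x-y|}\,d\nu_U(x)\,d\nu_U(y),$$
$$\int\arctan\Big(\frac{x_l-\beta_l}{\lambda}\Big)d\nu_f(x)=0,\qquad l=1,\ldots,N.$$
The left-hand sides are strictly monotone in $\lambda$ and in $\beta_l$, respectively. It follows that $\lambda$ and $\beta$ are well defined and continuous with respect to the $L^q$-norm. They satisfy $\lambda(f_{\mu,y})=\mu\lambda(f)$ and $\beta(f_{\mu,y})=y+\mu\beta(f)$, as well as $\lambda(sU)=1$ and $\beta(sU)=0$ for $s>0$. If $u\in X$ and $u^+\neq0$, we set
$$\hat u(x):=\lambda^{\frac{N-p}{p}}u(\beta+\lambda x),\qquad\text{with }\lambda=\lambda(u^+),\ \beta=\beta(u^+).$$
Then $\cJ(\hat u)=\cJ(u)$, $\lambda(\hat u^+)=1$ and $\beta(\hat u^+)=0$.

Let $B:=B_2(4e_1)$ and $t_0:=\frac13\min_{\overline B}U$. We show that a dent in the bubble costs an amount of energy that controls its volume.

\begin{lemma}\label{lem:dent}
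There is $\eps_0>0$ such that, if $0\leq f\in X$, $|f|_q^q=\Sigma$ and $|f-U|_q\leq\eps_0$, then
$$\big|\{x\in B:f(x)<t_0\}\big|\leq\|f\|^p-\Sigma.$$
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Set $d:=\|f\|^p-\Sigma\geq0$ and, for $j\geq0$,
$$z_j:=\big(U-(2-2^{-j})t_0-f\big)^+,\qquad A_j:=\{z_j>0\}.$$
Every $A_j$ contains the set in the statement, and $|A_0|\leq(\eps_0/t_0)^q$. By \eqref{eq:sobolev}, $\|f+z_j\|^p\geq\Sigma=\|f\|^p-d$. As $\nabla(f+z_j)=\nabla U$ a.e.\ in $A_j$, this means that
$$\int_{A_j}H(\nabla f)^p\leq\int_{A_j}H(\nabla U)^p+d\leq C|A_j|+d.$$
Thus $\|z_j\|^p\leq C(|A_j|+d)$. Since $z_j\geq2^{-j-1}t_0$ on $A_{j+1}$, Sobolev's inequality gives
$$|A_{j+1}|\leq C\,2^{qj}\,(|A_j|+d)^{q/p}.$$
If $|A_j|\leq d$ for some $j$, we are done. If not, then $|A_{j+1}|\leq C2^{qj}|A_j|^{q/p}$ for all $j$. For $\eps_0$ small this forces $|A_j|\to0$, so the set in the statement has measure zero.
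\end{proof}

Now we turn to the negative components. Fix $k\in\mathbb{N}$ and $r_0\in(0,\frac12)$, and let
$$\cY:=\big\{y=(y_1,\ldots,y_k):|y_i-4e_1|\leq\tfrac43,\ |y_i-y_j|\geq4r_0\text{ if }i\neq j\big\}.$$
For $y\in\cY$ we write $O_r:=\r^N\smallsetminus\bigcup_i\overline{B}_r(y_i)$. Note that $B_{r_0}(y_i)\subset B$. There is $C_0>0$, independent of $y$, such that
\begin{equation}\label{eq:exterior}
\Big(\int_{O_r}|v|^q\Big)^{p/q}\leq C_0\int_{O_r}H(\nabla v)^p\qquad\text{for all }v\in X,\ r\in[\tfrac{r_0}2,r_0].
\end{equation}
Indeed, $v|_{O_r}$ can be extended to each $B_r(y_i)$ so that the $L^p$-norm of the gradient there is controlled by that in $B_{2r}(y_i)\smallsetminus B_r(y_i)$. These annuli are disjoint, and \eqref{eq:sobolev} applies to the extension. We fix $m_0\in(0,\Sigma)$ with $C_0m_0^{p/N}\leq\frac14$.

\begin{lemma}\label{lem:split}
Given $\Lambda>0$, the following holds for all sufficiently small $\sigma>0$. Let $y\in\cY$, and let $0\leq v\in X$ satisfy
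$$\|v\|^p\leq\Lambda,\quad\int_{B_{r_0}(y_i)}v^q=\Sigma\ \text{ for all }i,\quad\int_{O_{r_0/2}}v^q\leq m_0,\quad|\{v>0\}\cap B|\leq\sigma.$$
Then there are $r\in[\frac{r_0}{2},r_0]$ and $v_1,\ldots,v_k\in X$, with $0\leq v_i\leq v$, $v_i=v$ in $B_r(y_i)$ and $v_i=0$ outside $B_{r_0}(y_i)$, such that $\|v_i\|^p\geq|v_i|_q^q$ and
$$p\big(\cJ(v)-kc\big)\geq\sum_{i=1}^k\big(\|v_i\|^p-|v_i|_q^q\big)+\int_{O_r}v^q-\sigma^2.$$
\end{lemma}

\begin{proof}
Let $\ell:=K_1\sigma^{1/N}$, with $K_1$ to be chosen, and let $n$ be the integer part of $r_0/(2\ell)$. For $j=0,\ldots,n$ set $\rho_j:=\frac{r_0}{2}+j\ell$ and $E_j:=\int_{O_{\rho_j}}H(\nabla v)^p$. Given $j<n$, let $v_i:=\chi_iv$, where $\chi_i$ is radial about $y_i$ and decreases linearly from $1$ to $0$ between the radii $\rho_j$ and $\rho_{j+1}$. If $A$ is the union of the $k$ corresponding annuli, then
$$\sum_i\|v_i\|^p\leq\|v\|^p-E_j+C_2(E_j-E_{j+1})+C_2\ell^{-p}\int_Av^p,$$
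where $C_2\geq1$ depends only on $H$ and $p$. By H\"older's inequality and \eqref{eq:exterior}, $\int_Av^p\leq C_0\sigma^{p/N}E_j$. We choose $K_1$ so that $C_0C_2K_1^{-p}=\frac14$. The last term is then at most $\frac14E_j$.

We claim that $C_2(E_j-E_{j+1})\leq\frac14E_j+\sigma^2$ for some $j<n$. Otherwise $E_{j+1}\leq(1-\frac1{4C_2})E_j$ for all $j<n$. Since $n$ is of order $\sigma^{-1/N}$, this gives $C_2E_{n-1}\leq\sigma^2$ for small $\sigma$, and the claim holds with $j=n-1$ after all.

Fix such a $j$, and set $r:=\rho_j$ and $m:=\int_{O_r}v^q$. By \eqref{eq:exterior}, $m\leq m_0^{p/N}C_0E_j\leq\frac14E_j$. Therefore
$$\|v\|^p\geq\sum_i\|v_i\|^p+2m-\sigma^2.$$
We also have $|v|_q^q\leq\sum_i|v_i|_q^q+m$ and $\sum_i|v_i|_q^q\geq k\Sigma-m$. Using $\frac pq+\frac pN=1$, we obtain
$$p\cJ(v)\geq\sum_i\big(\|v_i\|^p-|v_i|_q^q\big)+\frac pN(k\Sigma-m)+\Big(2-\frac pq\Big)m-\sigma^2,$$
which is the asserted inequality. Finally, $|v_i|_q^q\leq\Sigma$, so \eqref{eq:sobolev} gives $\|v_i\|^p\geq|v_i|_q^q$.
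\end{proof}

For $u\in X$ with $u^+\neq0$ and $y\in\cY$ we define $F=(F_0,\ldots,F_k)\in\r\times(\r^{1+N})^k$ by
$$F_0(u,y):=|u^+|_q^q-\Sigma,\qquad F_i(u,y):=\int_{B_{r_0}(y_i)}(1,\,x-y_i)\,(\hat u^-)^q\,dx-(\Sigma,0).$$
Thus $F=0$ says that each of the $k+1$ components lies on the $L^q$-sphere through $U$, and that the $i$-th negative component has barycenter $y_i$. We also need
$$M(u,y):=\int_{O_{r_0/2}}(\hat u^-)^q,\qquad\sigma(u):=\int_B\Big(1-\frac{\hat u^+}{t_0}\Big)^+.$$
All these functions are continuous, and
\begin{equation}\label{eq:sigma}
|\{\hat u<0\}\cap B|\leq\sigma(u)\leq|\{\hat u^+<t_0\}\cap B|.
\end{equation}
Our constraint is the closed subset of $X\times\cY$ given by
$$\cN:=\{(u,y):u^+\neq0,\ F(u,y)=0,\ M(u,y)\leq m_0\}.$$

\begin{proposition}\label{prop:barrier}
There exist $\sigma_0,\delta>0$ with the following property. If $(u,y)\in\cN$, $\sigma(u)\leq\sigma_0$ and $\cJ(u)\leq(k+1)c+\delta$, then
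$$M(u,y)<m_0,\qquad\sigma(u)<\sigma_0,\qquad\cJ(u)>(k+\tfrac12)c.$$
\end{proposition}

\begin{proof}
We show that any sufficiently small $\sigma_0$ will do, with $\delta=\sigma_0^2$. Let $\sigma_n\to0$, and let $(u_n,y_n)\in\cN$ satisfy $\sigma(u_n)\leq\sigma_n$ and $\cJ(u_n)\leq(k+1)c+\sigma_n^2$. It suffices to verify the three inequalities, with $\sigma_n$ in place of $\sigma_0$, along a subsequence.

We may assume that $u_n=\hat u_n$. As $|u_n|_q^q\leq(k+1)\Sigma+m_0$, the sequence $(u_n)$ is bounded in $X$. By \eqref{eq:sigma}, Lemma \ref{lem:split} applies to $u_n^-$. It yields radii $r_n$ and functions $v_{n,i}$. Since $\cJ(u_n)=\cJ(u_n^+)+\cJ(u_n^-)$ and $p(\cJ(u_n^+)-c)=\|u_n^+\|^p-\Sigma$, we get
\begin{align*}
\big(\|u_n^+\|^p-\Sigma\big)&+\sum_i\big(\|v_{n,i}\|^p-|v_{n,i}|_q^q\big)+\int_{O_{r_n}}(u_n^-)^q\\
&\leq p\big(\cJ(u_n)-(k+1)c\big)+\sigma_n^2\leq(p+1)\sigma_n^2.
\end{align*}
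All terms on the left are nonnegative. In particular, $\cJ(u_n)\to(k+1)c$.

By Lemma \ref{lem:ps}$(b)$, $u_n^+$ is asymptotic to a bubble. Since $\lambda(u_n^+)=1$ and $\beta(u_n^+)=0$, it follows that $u_n^+\to U$. Then \eqref{eq:sigma} and Lemma \ref{lem:dent} give
$$\sigma(u_n)\leq\|u_n^+\|^p-\Sigma\leq(p+1)\sigma_n^2<\sigma_n\qquad\text{for large }n.$$

Next, fix $i$. As $\int_{O_{r_n}}(u_n^-)^q\to0$, the function $v_{n,i}$ differs by $o(1)$ in $L^q$ from the restriction of $u_n^-$ to $B_{r_0}(y_{n,i})$. So $|v_{n,i}|_q^q$ and $\|v_{n,i}\|^p$ tend to $\Sigma$, and $v_{n,i}$ is asymptotic to a bubble $U_{\mu_n,x_n}$. Since $v_{n,i}$ vanishes outside a set of measure at most $\sigma_n$, we have $\mu_n\to0$. The equation $F_i=0$ now gives $x_n-y_{n,i}\to0$. Hence the integral of $(u_n^-)^q$ over $B_{r_0}(y_{n,i})\smallsetminus B_{r_0/2}(y_{n,i})$ tends to $0$ for each $i$, and $M(u_n,y_n)\to0$.
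\end{proof}

\section{Existence of sign-changing solutions}\label{sec:existence}

\subsection{A product of spheres}

We need a family of configurations that meets the lines of a given direction in essentially one way. Let $P(x):=(x_1,x')$ be the projection along $e_2$.

\begin{lemma}\label{lem:tree}
Let $k=2^j$, $j\geq 1$, and $\cT:=(\mathbb{S}^{N-1})^{k-1}$. There are a finite group $\Gamma$, acting freely and smoothly on $\cT$, and a smooth map $y:\cT\to(\r^N)^k$, such that
\begin{itemize}
\item[$(i)$] $y(\cT)\subset\cY$ for some $r_0\in(0,\frac12)$;
\item[$(ii)$] each element of $\Gamma$ changes $y(\theta)$ by a fixed permutation of its entries;
\item[$(iii)$] $(Py_i(\theta)-\gamma)_{i=1}^k$ is an invertible affine function of $(\gamma,P\theta_1,\ldots,P\theta_{k-1})\in(\r^{N-1})^k$, and it vanishes iff $\gamma=(4,0)$ and $\theta\in\{\pm e_2\}^{k-1}$;
\item[$(iv)$] the set $\{\pm e_2\}^{k-1}$ is a single $\Gamma$-orbit.
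\end{itemize}
\end{lemma}

\begin{proof}
Let $\cT_0$ be a point, $Y_0:=0\in\r^N$, and let $\Gamma_0$ be trivial. Define recursively $\cT_{j+1}:=\mathbb{S}^{N-1}\times\cT_j\times\cT_j$ and
$$Y_{j+1}(e,\theta',\theta''):=\big(e+\tfrac14Y_j(\theta'),\ -e+\tfrac14Y_j(\theta'')\big),$$
where $\pm e$ is added to every entry. Let $\Gamma_{j+1}$ be generated by $\Gamma_j\times\Gamma_j$ and the involution $(e,\theta',\theta'')\mapsto(-e,\theta'',\theta')$. Take $\Gamma:=\Gamma_j$, and let $y$ be obtained by adding $4e_1$ to every entry of $Y_j$.

By induction, the entries of $Y_j$ are distinct and have length at most $\frac43$, and $\Gamma_j$ has order $2^{k-1}$, acts freely and permutes these entries. Together with the compactness of $\cT$, this gives $(i)$, $(ii)$ and $(iv)$.

With $\r^{N-1}$ in place of $\mathbb{S}^{N-1}$, the same recursion defines a linear map from $(\r^{N-1})^{k-1}$ to the $k$-tuples with sum zero. It is injective, because $e$ is the mean of the first half of the entries, and so it is bijective. It sends $(P\theta_l)_l$ to the projection of $Y_j(\theta)$, which proves $(iii)$.
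\end{proof}

We shall use the following form of the invariance of the degree modulo $2$.

\begin{lemma}\label{lem:parity}
Let $F$ be a continuous section, with compact zero set, of a smooth vector bundle of rank $n$ over an $(n+1)$-dimensional manifold with boundary. Assume that the zeros on the boundary lie in the interior of a closed coordinate ball $D$ of the boundary. Then the Brouwer degree of $F|_D$ at $0$ is even.
\end{lemma}

\begin{proof}
Perturb $F$ slightly in a compact neighborhood of its zero set, so that it is smooth near its zeros and transverse to the zero section, also along the boundary. The new zero set is a compact one-dimensional manifold, which has an even number of boundary points; see \cite[Chapter 5]{hi}.
\end{proof}

\subsection{Palais-Smale sequences at nonquantized levels}

\begin{theorem}\label{thm:levels}
For each $\eps\in(0,\frac c2]$ there are $k\in\mathbb{N}$ and $d\in\big((k+1)c,\,(k+1)c+\eps\big]$ such that $\cJ$ has a $(PS)_d$-sequence.
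\end{theorem}

\begin{proof}
Take $\zeta$ from Lemma \ref{lem:hole}, and then $\mu_1$ and $k=2^j\geq\max\{k_0,2\}$ from Lemma \ref{lem:ring}. Let $\cT,\Gamma,y,r_0$ be as in Lemma \ref{lem:tree}, and $\sigma_0,\delta$ as in Proposition \ref{prop:barrier}. We may assume that $\delta\leq\frac\eps2$. Two further constants will be chosen, first a large $R>4$ and then a small $\mu_0\in(0,\mu_1)$.

\smallskip
\emph{Step 1: The test functions.} Let $\cG:=\{(r,z):R^{-1}\leq r\leq R,\ |z|\leq R\}$ and
$$Q:=\cG\times[0,\bar s]^{k+1}\times L^k\times[0,2],$$
with points $\omega=(\gamma,s_0,\ldots,s_k,\xi_1,\ldots,\xi_k,\tau)$. Set $\alpha:=\min\{\tau,1\}$ and $\mu:=\mu_0+(\tau-1)^+(\mu_1-\mu_0)$. With $w$ as in \eqref{eq:w}, define the continuous map
$$h_0:Q\to X,\qquad h_0(\omega):=s_0U(1-\alpha\zeta^\gamma)-w_\gamma.$$
It is invariant under the symmetric group $\mathfrak{S}_k$, which permutes the pairs $(s_i,\xi_i)$, $i\geq1$. Let $Q_-$ be the set where $\tau=2$, or $s_i\in\{0,\bar s\}$ for some $i\geq0$, or two of the $\xi_i$ coincide.

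If $\tau\geq1$, the two terms of $h_0(\omega)$ live on disjoint sets, so their energies add up. If $\tau\leq1$, the same is true up to an error that tends to $0$ with $\mu_0$, uniformly on $Q$ for fixed $R$. This follows from $(w_1)$ and the Brezis-Lieb lemma, because the first term ranges in a compact subset of $X$.

We take $R$ so large that $\eps\kappa\leq\delta$ on $\partial\cG$, and $\mu_0$ so small that the error just mentioned is at most $\frac\delta4$. Lemmas \ref{lem:hole} and \ref{lem:ring} then give
\begin{align}
\cJ(h_0(\omega))&\leq(k+1)c+\tfrac\eps2&&\text{for all }\omega\in Q,\label{eq:all}\\
\cJ(h_0(\omega))&\leq(k+\tfrac12)c&&\text{if }\omega\in Q_-,\label{eq:low}\\
\cJ(h_0(\omega))&\leq(k+1)c+\tfrac\delta2&&\text{if }\gamma\in\partial\cG\text{ or }\tau=0.\label{eq:sides}
\end{align}
For a continuous map $h:Q\to X$ we consider the compact set
$$Z(h):=\big\{(\omega,\theta)\in Q\times\cT:(h(\omega),y(\theta))\in\cN,\ \sigma(h(\omega))\leq\sigma_0\big\}.$$

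\smallskip
\emph{Step 2: If $R$ is large, then $Z(h_0)$ has no points with $\gamma\in\partial\cG$.} Let $u:=h_0(\omega)$. Then $u\leq s_0U$, with equality outside $T_\gamma$. As $R\to\infty$ we have $\int_{T_\gamma}U^q\to0$, uniformly in $\gamma\in\partial\cG$, and these sets $T_\gamma$ become disjoint from $B_3(4e_1)$. So, if $F_0=0$, then $u^+$ is close to $U$ in $L^q$, and $\beta(u^+)+\lambda(u^+)B\subset B_3(4e_1)$. It follows that $\hat u^-=0$ in $B$, and therefore $F_1\neq0$. This argument does not depend on $\mu_0$. We now fix $R$.

\smallskip
\emph{Step 3: The face $\tau=0$.} The points $\bar\xi_i:=(0,0,z)+r\xi_i$ lie on $\pi^{-1}(\gamma)$. Where $|\bar\xi_i-y_i(\theta)|\leq\frac{r_0}{2}$ for all $i$, we define
$$F^0(\omega,\theta):=\Sigma\Big(s_0^q-1,\ \big(s_i^q-1,\ s_i^q(\bar\xi_i-y_i(\theta))\big)_{i=1}^k\Big).$$
We give $L$ the smooth structure of a circle, with $x_2$ as a coordinate on the side $x_1=1$. Since $\pi=P$ in $B$, we have $P\bar\xi_i=\gamma$ on the domain of $F^0$.

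By Lemma \ref{lem:tree}$(iii)$, $F^0$ vanishes exactly when all $s_i=1$, $\gamma=(4,0)$, $\theta\in\{\pm e_2\}^{k-1}$ and $\bar\xi_i=y_i(\theta)$. These zeros belong to a single orbit of $G:=\mathfrak{S}_k\times\Gamma$. Near each of them, the variables $s_i$, $\gamma$, $P\theta_l$ and $\bar\xi_i\cdot e_2$ are coordinates on $\{\tau=0\}\times\cT$, and Lemma \ref{lem:tree}$(iii)$ shows that $F^0$ is a local diffeomorphism. Let $D$ be a small closed coordinate ball around one of these zeros, on which $F^0$ is a diffeomorphism and whose $G$-translates are pairwise disjoint.

We claim that, for $\mu_0$ small enough,
\begin{itemize}
\item[$(a)$] on $D$ we have $h_0^+\neq0$, $M<m_0$ and $\sigma<\sigma_0$, and the map $F(h_0(\omega),y(\theta))$ has degree $\pm1$;
\item[$(b)$] the points of $Z(h_0)$ with $\tau=0$ lie in the $G$-translates of the interior of $D$.
\end{itemize}

Let $\mu_0\to0$ along a sequence, and let $(\omega_n,\theta_n)\to(\omega,\theta)$ with $\tau_n=0$. Write $u_n:=h_0(\omega_n)=s_{0,n}U-w_n$. By $(w_1)$ and dominated convergence, $u_n^+\to s_0U$ and $u_n^--w_n\to0$ in $L^q$. If $s_0>0$, then $\lambda(u_n^+)\to1$ and $\beta(u_n^+)\to0$. Hence $(w_2)$ and $(w_3)$ hold for $\hat u_n^-$, with $\bar\xi_i$ in place of $\xi_i$. It follows that $F(u_n,y(\theta_n))\to F^0(\omega,\theta)$ whenever the latter is defined. If $(\omega,\theta)\in D$, then also $M(u_n,y(\theta_n))\to0$ and $\sigma(u_n)\to0$. As $D$ is compact, these limits are uniform on $D$, and $(a)$ follows.

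Suppose now that $(\omega_n,\theta_n)\in Z(h_0)$. From $F_0=0$ we get $s_0=1$. The integral of $(\hat u_n^-)^q$ over each ball $B_{r_0/2}(y_i(\theta_n))$ is at least $\Sigma-m_0>0$. By $(w_2)$, each of the $k$ disjoint balls $\overline B_{r_0/2}(y_i(\theta))$ contains one of the $k$ points $\bar\xi_l$. After a permutation, $F^0(\omega,\theta)$ is therefore defined, and it equals $0$. This proves $(b)$. We now fix $\mu_0$.

\smallskip
\emph{Step 4: Conclusion.} Suppose that there is no $(PS)_d$-sequence with $d$ in the interval $I:=[(k+1)c+\frac\delta2,\,(k+1)c+\eps]$. Then $\|\cJ'\|$ is bounded away from $0$ on $\cJ^{-1}(I)$. The pseudogradient flow \cite[Chapter 2]{w} gives a continuous map $\eta:X\to X$ such that
\begin{itemize}
\item $\cJ(\eta(u))\leq\cJ(u)$ for every $u$;
\item $\eta(u)=u$ if $\cJ(u)\leq(k+1)c+\frac\delta2$;
\item $\cJ(\eta(u))\leq(k+1)c+\delta$ if $\cJ(u)\leq(k+1)c+\frac\eps2$.
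\end{itemize}
Set $h:=\eta\circ h_0$. This map is $\mathfrak{S}_k$-invariant. By \eqref{eq:sides}, it coincides with $h_0$ where $\gamma\in\partial\cG$ or $\tau=0$.

Let $\cO$ be the set of all $(\omega,\theta)\in Q\times\cT$ such that
$$\omega\notin Q_-,\quad\gamma\notin\partial\cG,\quad h(\omega)^+\neq0,\quad M(h(\omega),y(\theta))<m_0,\quad\sigma(h(\omega))<\sigma_0.$$
It is a manifold with boundary $\cO\cap\{\tau=0\}$, on which $G$ acts freely, and its dimension is
$$(N-1)+(k+1)+k+1+(N-1)(k-1)=k(N+1)+2.$$
The map $F(h(\omega),y(\theta))$ is invariant under $\mathfrak{S}_k$, and $\Gamma$ permutes its components $F_1,\ldots,F_k$. So it defines a section of a vector bundle of rank $k(N+1)+1$ over $\cO/G$.

By \eqref{eq:all}, $\cJ\circ h\leq(k+1)c+\delta$ on $Q$. Proposition \ref{prop:barrier}, together with \eqref{eq:low} and Step 2, shows that $Z(h)\subset\cO$. Hence the zero set of our section is $Z(h)/G$, which is compact. By Step 3, its zeros on the boundary lie in the interior of $D$, and its degree on $D$ is $\pm1$. This contradicts Lemma \ref{lem:parity}.
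\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The level $d$ given by Theorem \ref{thm:levels} is not an integer multiple of $c$. By Lemma \ref{lem:ps}$(a)$, neither is the energy of some solution $u$. According to (B), a solution that does not change sign has energy $0$ or $c$. So $u$ changes sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Theorem \ref{thm:levels} and Lemma \ref{lem:ps}$(a)$, the group generated by the energies contains an element $d-(k+1)c\in(0,\eps]$ for every small $\eps>0$. Hence it is dense. Finitely many rational multiples of $c$ generate a discrete group, which gives the second assertion.
\end{proof}

\begin{remark}\label{rem}
\emph{The assumption $p\leq N-1$ was used only in Lemma \ref{lem:hole}, to make $\|\zeta\|$ small. The constants in that proof are locally bounded in $p$, and $\|\zeta\|$ and $c$ depend continuously on $p$. So a function $\zeta$ chosen for $p=N-1$ and a sufficiently small $\eps$ still works, with $\eps=\frac c2$, for slightly larger $p$. Theorem \ref{thm:main} therefore holds for $N\geq3$ and $1<p<p_0$, with some $p_0=p_0(N,H)>N-1$. When $p>N-1$ curves have positive capacity, and our argument gives no information for $p$ close to $N$ or for $N=2$.}
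\end{remark}

\end{document}
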